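\documentclass[reqno,11pt]{amsart}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spa}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Convex area functionals below the centroid volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a definition of volume on normed spaces whose $k$-densities are extendibly convex for all $k$, and which is strictly smaller than Bernig's centroid volume on every non-Euclidean space. On non-Euclidean planes it is thus strictly smaller than Hausdorff measure. We also prove that every convex definition of volume dominates Holmes-Thompson volume. For extendibly convex definitions, equality holds only on Euclidean spaces.
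\end{abstract}

\maketitle

\section{Introduction and statement of main results}

A norm on a vector space does not single out a multiple of Lebesgue measure, and several normalizations are in use. The choice affects minimal surfaces: flat discs are calibrated by constant forms exactly when the area density extends to a norm on the exterior power.

Busemann's volume, which is Hausdorff measure, has this property in codimension one \cite{busemann49}. Burago and Ivanov \cite{bi12} proved it for two-dimensional densities, and Vasilyev \cite{vasilyev} treated a complex case in codimension two. Holmes-Thompson volume has it in codimension one, but not in general \cite{bes,bi02}. Gromov's mass* and Ivanov's volume always have it \cite{at,ivanov08}.

Bernig \cite{bernig} used centroid bodies to define a further volume that has this property in all dimensions and codimensions. His volume agrees with Busemann's on planes. It dominates Holmes-Thompson volume, with equality precisely on Euclidean spaces. He also showed that it dominates Busemann's volume if and only if the inequality in Petty's projection conjecture holds; a proof of that conjecture in dimensions at least four has since appeared in \cite{openai}.

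We improve Bernig's theorem in two ways. First, we replace his volume by a strictly smaller one with the same convexity properties. Second, we show that the comparison with Holmes-Thompson volume, including its equality case, follows from convexity alone.

We use the terminology of \cite{at,bernig}. Let $\omega_n$ be the volume of the Euclidean unit ball $B^n$.

\begin{Definition}
A \emph{definition of volume} $\mu$ equips each $n$-dimensional normed space with a Haar measure. It is required to give the usual measure on Euclidean spaces, and linear contractions between $n$-dimensional spaces must not increase it. The measure $\V(B)$ of the unit ball $B$ is its \emph{associated affine invariant}.
\end{Definition}

For Busemann's and Holmes-Thompson volume one has
\[
\V^b(B)=\omega_n,\qquad \V^{ht}(B)=\frac{\vol B\,\vol B^\circ}{\omega_n}.
\]
We write $\V^c$ for the invariant of Bernig's centroid volume. Applying $\mu$ to the $k$-dimensional subspaces of a normed space $V$ gives the $k$-density $\mu_k$, a function on simple $k$-vectors.

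\begin{Definition}
We call $\mu$ \emph{convex in dimension $k$} if $\mu_k$ is a norm on $\Lambda^kV$ whenever $\dim V=k+1$. We call it \emph{extendibly convex in dimension $k$} if $\mu_k$ is the restriction of a norm on $\Lambda^kV$ for every finite-dimensional normed space $V$.
\end{Definition}

Let $\sigma$ be the uniform probability measure on $S^{n-1}$. For an $n$-tuple $x=(x_1,\ldots,x_n)$ of points of $S^{n-1}$, put
\[
\kappa_n(x):=\frac{\sgn\det x}{m_n}\quad(n\neq2),\qquad
\kappa_2(x):=\frac{5\pi}{8}\sgn\det x-\frac12\det x,
\]
where $m_n:=\int|\det x|\,d\sigma^n(x)$. A bounded measurable map $\psi:S^{n-1}\to V^*$ defines the $n$-form
\[
\Omega(\psi):=\int\kappa_n(x)\,\psi(x_1)\wedge\ldots\wedge\psi(x_n)\,d\sigma^n(x).
\]

\begin{MainTheorem}\label{thm_new}
For the unit ball $B$ of an $n$-dimensional normed space, let
\[
\V(B):=\sup\left\{\Big|\int_B\Omega(\psi)\Big| : \psi:S^{n-1}\to B^\circ\text{ measurable}\right\}.
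\]
Then $\V$ is the associated affine invariant of a definition of volume that is extendibly convex in every dimension. If $B$ is not an ellipsoid, then
\[
\V^{ht}(B)<\V(B)<\V^c(B).
\]
In particular, $\V(B)<\V^b(B)=\pi$ for every planar unit ball other than an ellipse.
\end{MainTheorem}

Thus Hausdorff measure is not minimal among extendibly convex definitions of area. This adds a rigidity statement to the Burago-Ivanov theorem for Euclidean planes.

\begin{Corollary}\label{cor_rigid}
Let $D$ be a disc in a $2$-plane of a finite-dimensional normed space, and suppose that the norm is Euclidean on this plane. If a compact oriented Lipschitz surface has the same boundary and the same Busemann area as $D$, then the norm is Euclidean on almost all of its tangent planes, with respect to area.
\end{Corollary}

The second theorem limits how far such constructions can go.

\begin{MainTheorem}\label{thm_lower}
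Let $\V$ be the associated affine invariant of an arbitrary definition of volume $\mu$.
\begin{enumerate}
\item If $\mu$ is convex in dimension $n$, then $\V(B)\geq\V^{ht}(B)$ for every $n$-dimensional unit ball $B$.
\item If $\mu$ is extendibly convex in dimension $n$, then equality holds precisely for ellipsoids.
\end{enumerate}
\end{MainTheorem}

Since Holmes-Thompson volume is convex, it is the smallest convex definition of volume. It also shows that convexity alone does not suffice in (2).

Part (1) is proved by the symmetrization method of Macbeath \cite{macbeath}, Rogers-Shephard \cite{rs} and Campi-Gronchi \cite{cg}. The main work lies in (2), because $\mu$ need not decrease strictly under symmetrization. There we use a higher-dimensional version of Sas' parametrization of a convex curve \cite{sas}.

We do not settle Busemann's convexity problem in dimension three, even for Euclidean subspaces (see \cite{ivanov10}). In particular, Theorem \ref{thm_new} asserts $\V\le\V^b$ only in dimension two. Nor do we claim that the new volume is minimal.

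\section{Notations and background}

Our reference for convex bodies is \cite{schneider}. Let $\mathcal K_0^s$ be the set of origin-symmetric convex bodies in $\R^n$ with non-empty interior. It is convenient to describe a definition of volume in terms of the dual unit ball $C\in\mathcal K_0^s$, by
\[
\Phi(C):=\frac{\V(C^\circ)}{\vol C^\circ}.
\]
The axioms say that $\Phi$ is increasing, that $\Phi(B^n)=1$, and that $\Phi(TC)=|\det T|\,\Phi(C)$ for $T\in\mathrm{GL}(n)$. They imply that $\Phi$ is continuous. If $v_1,\ldots,v_n$ are independent vectors in a space with unit ball $B$, then
\begin{equation}\label{eq_density}
\mu_n(v_1\wedge\ldots\wedge v_n)=\Phi\big(\{(\xi(v_1),\ldots,\xi(v_n)):\xi\in B^\circ\}\big).
\end{equation}

We have $\Phi^{ht}(C)=\vol C/\omega_n$ and $\Phi^b(C)=\omega_n/\vol C^\circ$. By \cite{bernig},
\begin{equation}\label{eq_bernig}
\Phi^c(C)=\frac1{m_n}\max_{\nu\in\Prob(C)}I(\nu),\qquad I(\nu):=\int|\det(\xi_1,\ldots,\xi_n)|\,d\nu^n,
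\end{equation}
and $\Phi^c=\Phi^b$ for $n=2$.

Suitable sequences of Steiner symmetrals of a body converge to a ball. The \emph{Schwarz symmetral} about an axis replaces each section orthogonal to the axis by a ball of equal volume centered on the axis. It is also a limit of iterated Steiner symmetrals.

We need the relative form of Bonnesen's inequality; see \cite[Lemma 4.1]{blyz}.

\begin{Theorem}\label{thm_bonnesen}
Let $K,L$ be origin-symmetric convex bodies in the plane. Put $r=\max\{s:sK\subset L\}$ and $R=\min\{s:L\subset sK\}$. Then, with $V(L,K)$ the mixed area,
\[
\vol L-2sV(L,K)+s^2\vol K\le0,\qquad r\le s\le R.
\]
\end{Theorem}

The spaces $H_d$ of spherical harmonics of degree $d$ are irreducible and mutually inequivalent under $\mathrm O(n)$. The rotation fields $L_{ij}=u_i\partial_j-u_j\partial_i$ on $S^{n-1}$ are divergence free, and $\sum_{i<j}L_{ij}^2$ acts on $H_d$ as multiplication by $-d(d+n-2)$.

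\section{Proof of Theorem \ref{thm_lower}}

We may assume $n\geq2$.

\begin{Proposition}\label{prop_steiner}
If $\mu$ is convex in dimension $n$, then Steiner symmetrization in a hyperplane through the origin does not increase $\Phi$. Consequently $\Phi\geq\Phi^{ht}$.
\end{Proposition}

\proof
Write points of $\R^n$ as $(v,s)\in\R^{n-1}\times\R$, and let $SC$ be the Steiner symmetral of $C$ in $\{s=0\}$. Equip $\R^{n+1}$ with the norm whose dual unit ball is
\[
\{(v,s,s'):(v,s)\in C,\ (v,-s')\in C\}.
\]
The images of this body under the maps to $(v,s)$, $(v,s')$ and $(v,\frac{s+s'}2)$ are $C$, its mirror image, and $SC$. Put $e=e_1\wedge\ldots\wedge e_{n-1}$. By \eqref{eq_density},
\[
\Phi(SC)=\mu_n\Big(e\wedge\frac{e_n+e_{n+1}}2\Big)\le\frac{\mu_n(e\wedge e_n)+\mu_n(e\wedge e_{n+1})}2=\Phi(C).
\]
Passing to the limit along symmetrals that converge to a ball gives $\Phi(C)\geq\vol C/\omega_n$.
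\endproof

This proves (1). From now on, let $\mu$ be extendibly convex in dimension $n$, and put
\[
\mathcal E:=\{C\in\mathcal K_0^s:\Phi(C)=\Phi^{ht}(C)\}.
\]
This set is closed and $\mathrm{GL}(n)$-invariant. By Proposition \ref{prop_steiner} it is stable under Steiner symmetrization, and hence under Schwarz symmetrization.

\begin{Lemma}\label{lem_theta}
There is a bounded alternating $n$-linear form $\Theta$ on $C(S^{n-1})$ with the following properties. Here a continuous map $\psi:S^{n-1}\to\R^n$ is identified with the $n$-tuple of its components.
\begin{enumerate}
\item If $\psi$ takes values in $C\in\mathcal K_0^s$, then $|\Theta(\psi)|\le\Phi(C)$.
\item $\Theta(g\circ\psi\circ g^{-1})=\Theta(\psi)$ for $g\in\mathrm O(n)$.
\item $\Theta(u_1,\ldots,u_{n-1},f)=n\int u_nf\,d\sigma$, where the $u_i$ are the coordinate functions.
\end{enumerate}
\end{Lemma}

\proof
Let $V\subset C(S^{n-1})$ be a finite-dimensional subspace containing the $u_i$, with the supremum norm. Then $\mu_n(u_1\wedge\ldots\wedge u_n)=1$. By Hahn-Banach there is an $n$-form on $V$ that is bounded by $\mu_n$ and takes the value $1$ on $(u_1,\ldots,u_n)$. By \eqref{eq_density} it satisfies (1). In particular its multilinear norm is at most $\Phi([-1,1]^n)$.

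A pointwise limit along a subnet of these subspaces is a form $\Theta$ on $C(S^{n-1})$ with the same properties. Averaging over $\mathrm O(n)$ yields (2) and preserves (1) and the normalization.

Finally, insert $f$ in the $i$-th slot of $\Theta(u_1,\ldots,u_n)$, for $i=1,\ldots,n$. This defines a bounded equivariant map $C(S^{n-1})\to\R^n$ that sends $u_i$ to $e_i$. By Schur's lemma it vanishes on $H_d$ for $d\neq1$, which gives (3).
\endproof

After a linear change of coordinates, a body of revolution in $\mathcal K_0^s$ has the form
\begin{equation}\label{eq_revolution}
C=\{(v,s)\in\R^{n-1}\times\R:|v|\le1,\ |s|\le y(|v|)\}.
\end{equation}
We call it \emph{proper} if $y(1)=0$. In that case its \emph{profile}
\[
Y(z):=\sgn(z)\,y\big(\sqrt{1-z^2}\big),\qquad -1\le z\le1,
\]
is continuous. A proper body is an ellipsoid if and only if $Y$ is linear.

\begin{Proposition}\label{prop_polynomial}
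The profile of a proper body of revolution in $\mathcal E$ is a polynomial.
\end{Proposition}

\proof
Write $u=(u',u_n)$ and regard $Y$ as the function $Y(u_n)$ on the sphere. The map $\Psi(u):=(u',Y)$ takes values in $C$, and
\[
\Theta(\Psi)=n\int u_nY\,d\sigma=\frac{\vol C}{\omega_n}=\Phi(C).
\]
So $\Psi$ maximizes $\Theta$ among continuous maps into $C$.

For $i\neq j$, let $\beta_{ij}(w,f)$ be obtained from $\Theta(u_1,\ldots,u_n)$ by putting $w$ in slot $i$ and $f$ in slot $j$. For polynomials $w$ and continuous $f$, set
\[
\delta_{ij}(w,f):=\beta_{ij}(w,f)+n\int f\,L_{ij}w\,d\sigma.
\]
By Lemma \ref{lem_theta} (2), $(\delta_{ij})$ is an equivariant bilinear map with values in $\Lambda^2\R^n$. We claim that
\begin{equation}\label{eq_delta}
\delta_{ij}(w,Y)=0\qquad\text{for all }w,i,j.
\end{equation}

Let $i<n$, let $q$ be a polynomial, and let $h_\epsilon$ be the flow of the field $qL_{ni}$. The first $n-1$ components of $\Psi\circ h_\epsilon$ are $u'+\epsilon qu_ne_i+O(\epsilon^2)$, and the last one tends uniformly to $Y$. Therefore
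\begin{align*}
\Theta(\Psi\circ h_\epsilon)&=n\int u_n\,(Y\circ h_\epsilon)\,d\sigma+\epsilon\beta_{in}(qu_n,Y)+o(\epsilon)\\
&=\Theta(\Psi)+\epsilon\,\delta_{in}(qu_n,Y)+o(\epsilon).
\end{align*}
The second line follows by changing variables in the integral, so it requires no differentiability of $Y$. By maximality, $\delta_{in}(qu_n,Y)=0$. Lemma \ref{lem_theta} (3) also gives $\delta_{in}(u_i,Y)=0$.

The functional $w\mapsto\sum_{i<n}\delta_{in}(w_i,Y)$ on polynomial maps $w:S^{n-1}\to\R^{n-1}$ is $\mathrm O(n-1)$-invariant. The average of $w$ over this group has the form $p(u_n)u'$ with a polynomial $p$. We have just shown that the functional vanishes on such maps. This proves \eqref{eq_delta} for $j=n$.

For $i,j<n$, restrict $w\mapsto(\delta_{ij}(w,Y))$ to polynomials of bounded degree. It is then given by integration against an $\mathrm O(n-1)$-equivariant polynomial map $S^{n-1}\to\Lambda^2\R^{n-1}$. The value of this map at $u$ is fixed by the reflections in all directions of $\R^{n-1}$ orthogonal to $u'$, so it is zero. This completes the proof of \eqref{eq_delta}.

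The functions $f$ with $\delta_{ij}(\cdot,f)=0$ for all $i,j$ form a closed $\mathrm O(n)$-invariant subspace of $C(S^{n-1})$. It contains $Y$, and hence contains every $H_d$ in which $Y$ has a non-zero component. For such a degree $d$ and $f\in H_d$, we get $\beta_{ij}(w,f)=n\int w\,L_{ij}f\,d\sigma$. Since $\Theta$ is bounded,
\begin{equation}\label{eq_gradient}
\sum_{i<j}\|L_{ij}f\|_1\le c\,\|f\|_\infty\qquad(f\in H_d),
\end{equation}
with $c$ independent of $d$.

Let $f$ be the isotropic Gaussian element of $H_d$ for which each $f(u)$ has variance one. The variances of the $L_{ij}f(u)$ add up to $d(d+n-2)$. So the left side of \eqref{eq_gradient} has expectation at least $\sqrt{2/\pi}\,d$.

On the other hand, $f^n$ lies in a rotation invariant space of dimension at most $(nd+1)^n$. Its reproducing kernel gives $\|f^n\|_\infty\le(nd+1)^{n/2}\|f^n\|_2$. Hence
\[
\mathbb E\|f\|_\infty\le\sqrt{nd+1}\;\mathbb E\|f\|_{2n}\le\sqrt{2n(nd+1)}.
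\]
Thus \eqref{eq_gradient} bounds $d$, and $Y$ has only finitely many harmonic components.
\endproof

\begin{proof}[Proof of Theorem \ref{thm_lower} (2)]
Suppose that $\mathcal E$ contains a body $C_0$ that is not an ellipsoid. If the Schwarz symmetral of $C_0$ about the axis of a unit vector $\theta$ is an ellipsoid, then
\[
\int_{C_0}(x\cdot\theta)^2dx=\frac{\vol C_0}{n+2}\,h(C_0,\theta)^2,
\]
where $h$ is the support function. This identity cannot hold for a dense set of $\theta$, since $h(C_0,\cdot)^2$ is not a quadratic form. So there is an open set of axes for which the symmetral is not an ellipsoid.

For a body $C$ as in \eqref{eq_revolution}, let $C^\sharp$ be its Schwarz symmetral about the first coordinate axis. The sections of $C$ orthogonal to this axis have volume
\[
A(t)=2\int_{\{w\in\R^{n-2}:\,|w|^2\le1-t^2\}}y\big(\sqrt{t^2+|w|^2}\big)\,dw .
\]
For $n=2$ this means $A(t)=2y(|t|)$.

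We first find a \emph{proper} body of revolution in $\mathcal E$ that is not an ellipsoid. If $n\geq3$, let $C$ be a non-ellipsoidal Schwarz symmetral of $C_0$. Then $A$ is strictly decreasing on $[0,1]$, so $C^\sharp$ is proper. Up to a factor, $A$ is the Radon transform of the radial function $y(|v|)$. By injectivity of this transform, $C^\sharp$ is not an ellipsoid.

If $n=2$, choose $\theta$ in the open set above such that $\partial C_0$ has no segment orthogonal to $\theta$. This excludes only countably many directions. The resulting symmetral is a proper body of revolution about $\theta^\perp$.

Now let $C$ be the proper body just found. By Proposition \ref{prop_polynomial}, its profile is an odd polynomial $Y$, which has degree at least $3$. With $\tau=\sqrt{1-t^2}$ we obtain
\[
A(t)=2\int_{|w|\le\tau}Y\big(\sqrt{\tau^2-|w|^2}\big)\,dw=\tau^{n-1}p(\tau^2),
\]
where $p$ is a polynomial of degree $(\deg Y-1)/2\geq1$. The function $A$ decreases strictly on $[0,1]$, also when $n=2$, and $A(1)=0$. So $C^\sharp\in\mathcal E$ is proper.

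Rescale the equatorial radius of $C^\sharp$ to one. Its profile $Z$ is then a non-constant polynomial, again by Proposition \ref{prop_polynomial}. At height $Z(z)$ the radius is $\sqrt{1-z^2}$, which means that
\[
A(0)^2(1-z^2)^{n-1}=\big(1-Z(z)^2\big)^{n-1}\,p\big(1-Z(z)^2\big)^2 .
\]
The right side has larger degree than the left side, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm_new}}

For maps into $\R^n$ we regard $\Omega(\psi)$ as a number, so that the functional in Theorem \ref{thm_new} corresponds to
\[
\Phi(C)=\sup\{\Omega(\psi):\psi(S^{n-1})\subset C\}.
\]
No absolute value is needed, since composing $\psi$ with a reflection of the sphere changes the sign of $\Omega(\psi)$. The functional $\Phi$ is increasing and satisfies $\Phi(TC)=|\det T|\Phi(C)$. Also $\Omega(\mathrm{id})=1$.

The kernel $\kappa_n$ is odd in each variable, so it suffices to consider odd maps $\psi$. The admissible maps form a weakly compact subset of $L^2$, on which $\Omega$ is weakly continuous because $\kappa_n$ is bounded. Hence the supremum is attained.

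The case $n=1$ is trivial. For $n\geq2$ we show that $\Phi\le\Phi^c$, with equality only for ellipsoids.

\subsection*{Dimension two}
Write $[x,y]=\det(x,y)$. For a $\pi$-periodic function $f$, put $\avg f=\frac1\pi\int_0^\pi f(t)\,dt$.

An inequality like the next one, for curves with constant areal velocity, was proposed by Tabachnikov \cite{tabachnikov}.

\begin{Lemma}\label{lem_ptolemy}
Let $\gamma:\R\to\R^2$ be Lipschitz with $\gamma(t+\pi)=-\gamma(t)$. Suppose that $\gamma$ turns once around the origin over $[0,2\pi]$ and that $a:=[\gamma,\gamma']$ is bounded below by a positive constant. Then, for $0<\alpha<\pi$,
\[
F(\alpha):=\exp\avg{\log[\gamma(t),\gamma(t+\alpha)]}\geq\sin\alpha\,\exp\avg{\log a}.
\]
\end{Lemma}

\proof
Let $\delta=\pi/N$ and $F_j=F(j\delta)$. Antiperiodicity gives $F_{N-1}=F_1$. For $2\le j\le N-2$, apply the Pl\"ucker identity
\[
[p_1,p_3][p_2,p_4]=[p_1,p_2][p_3,p_4]+[p_1,p_4][p_2,p_3]
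\]
to the values of $\gamma$ at $t$, $t+\delta$, $t+j\delta$ and $t+(j+1)\delta$. All brackets are positive. Since the geometric mean is superadditive,
\[
F_j^2\geq F_1^2+F_{j-1}F_{j+1}.
\]

The numbers $s_j=\sin(j\delta)/\sin\delta$ satisfy $s_j^2=1+s_{j-1}s_{j+1}$. Let $\lambda$ be the minimum of $F_j/(F_1s_j)$ for $1\le j\le N-1$. If it is attained at an endpoint, then $\lambda=1$. Otherwise $\lambda^2s_j^2\geq1+\lambda^2s_{j-1}s_{j+1}$ for some $j$, so $\lambda\geq1$. Thus
\[
F(j\delta)\geq\sin(j\delta)\,\frac{F(\delta)}{\sin\delta}.
\]

Finally, $[\gamma(t),\gamma(t+\delta)]=\int_t^{t+\delta}a+O(\delta^2)$ uniformly in $t$. So $F(\delta)/\sin\delta\to\exp\avg{\log a}$ by dominated convergence. Let $N\to\infty$ and $j\delta\to\alpha$.
\endproof

\begin{Proposition}\label{prop_plane}
For $n=2$ we have $\Phi(C)\le\Phi^b(C)$, with equality only for ellipses.
\end{Proposition}

\proof
Scale $C$ so that $\vol C^\circ=\pi$, that is, $\Phi^b(C)=1$. Let $\psi$ be an odd maximizer, and suppose that $\Omega(\psi)\geq1$. We must show that $\Omega(\psi)=1$ and that $C$ is an ellipse.

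The norm $\|x\|:=\max_{\xi\in C}[x,\xi]$ has a unit ball $K$ of area $\pi$. For independent $\xi,\eta\in C$, this ball lies in a parallelogram of area $4/|[\xi,\eta]|$. Hence
\begin{equation}\label{eq_bracket}
|[\xi,\eta]|\le4/\pi\qquad(\xi,\eta\in C).
\end{equation}

Regard $\psi$ as a function of the angle $t$. Let $\gamma$ be its primitive with $\gamma(t+\pi)=-\gamma(t)$, and let $\gamma_1$ be the first harmonic of $\gamma$. Then
\[
\gamma_1'(t)=\frac2\pi\int_0^\pi\cos(t-s)\,\psi(s)\,ds\in\frac4\pi C.
\]
Inserting $\gamma(t)=-\frac12\int_t^{t+\pi}\psi$ and using the definition of $\kappa_2$, we find
\[
\Omega(\psi)=\tfrac54A-\tfrac14Q=\avg{[X,\psi]},\qquad X:=\tfrac54\gamma-\tfrac14\gamma_1,
\]
where
\[
A:=\avg{[\gamma,\gamma']},\qquad
Q:=\avg{[\gamma_1,\gamma_1']}=\frac2\pi\int_0^\pi\sin\alpha\,\avg{[\gamma(t),\gamma(t+\alpha)]}\,d\alpha .
\]
The term $A$ is the form used by Burago and Ivanov \cite{bi12}.

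\emph{The curve $\gamma$ is convex.}
The derivative of $\Omega$ at $\psi$ in an odd direction $\phi$ is $2\avg{[X,\phi]}$. Maximality therefore gives
\begin{equation}\label{eq_euler}
[X(t),\psi(t)]=\|X(t)\|\quad\text{for almost all }t.
\end{equation}
In particular $\avg{\|X\|}\geq1$.

For almost every $t$, the function $s\mapsto\|X(s)\|-[X(s),\psi(t)]$ has a minimum at $s=t$. So
\[
\frac{d}{dt}\|X\|=[X',\psi]=-\tfrac14[\gamma_1',\psi].
\]
By \eqref{eq_bracket}, this is at most $4/\pi^2$ in absolute value. A $\pi$-periodic function with Lipschitz constant $\ell$ differs from its mean by at most $\ell\pi/4$. Thus $\|X\|\geq1-1/\pi$.

Next, \eqref{eq_euler} gives
\[
\Big(\frac54-\frac1\pi\Big)\|X\|\le[X,X']\le\Big(\frac54+\frac1\pi\Big)\|X\|.
\]
So $X$ turns strictly counterclockwise. Over $[0,\pi]$ it turns by $m\pi$, with $m$ odd and positive. Computing the area swept out by $X/\|X\|$, we get
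\[
m=\avg{\frac{[X,X']}{\|X\|^2}}\le\frac{5/4+1/\pi}{1-1/\pi}<3.
\]
Hence $m=1$.

By \eqref{eq_euler}, $\psi(t)$ is a support point of $C$ for a normal that turns strictly monotonically, once around the circle. So $\psi$ moves monotonically once around $\partial C$, and it is not confined to a line. It follows that $\gamma$ runs once, counterclockwise, around the boundary of an origin-symmetric convex body $L$.

\emph{The estimate.}
For almost every $t$, the functional $[\,\cdot\,,\psi(t)]$ has maximum $1$ on $K$ and maximum $a(t):=[\gamma(t),\psi(t)]$ on $L$. Thus $r\le a\le R$ in the notation of Theorem \ref{thm_bonnesen}. Moreover $V(L,K)=\pi$ and $\vol L=\pi A$.

As in \cite{blyz}, we apply Bonnesen's inequality pointwise:
\begin{equation}\label{eq_pointwise}
A-2a+a^2\le0\quad\text{almost everywhere}.
\end{equation}
This implies $0<A\le1$. Dividing by $a$ and averaging gives $A\avg{1/a}\le2-A$. By Jensen's inequality and Lemma \ref{lem_ptolemy},
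\[
Q\geq\frac2\pi\int_0^\pi F(\alpha)\sin\alpha\,d\alpha\geq\exp\avg{\log a}\geq\frac1{\avg{1/a}}\geq\frac A{2-A}.
\]
Consequently
\[
\Omega(\psi)\le A+\frac{A(1-A)}{4(2-A)}\le A+\frac{1-A}4\le1 .
\]

Since $\Omega(\psi)\geq1$, we conclude that $\Omega(\psi)=A=Q=1$. Then \eqref{eq_pointwise} gives $a=1$ almost everywhere. Equality in Jensen's inequality forces $[\gamma(t),\gamma(t+\alpha)]=\sin\alpha$ for all $t$ and $\alpha$. Hence $\gamma(t)=\cos t\,\gamma(0)+\sin t\,\gamma(\pi/2)$. So $\psi=\gamma'$ traces an ellipse contained in $\partial C$, and $C$ is bounded by this ellipse.
\endproof

\subsection*{Higher dimensions}
Here the inequality $\Phi\le\Phi^c$ is immediate. Strictness rests on a measurable form of the fundamental theorem of projective geometry.

\begin{Lemma}\label{lem_projective}
Let $n\geq3$. Let $f:S^{n-1}\to S^{n-1}$ be odd and measurable, with essential range not contained in a proper subspace. Suppose that
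\[
\det(x_1,\ldots,x_n)\det(f(x_1),\ldots,f(x_n))\geq0\quad\text{almost everywhere}.
\]
Then $f(x)=Tx/|Tx|$ almost everywhere, for some $T\in\mathrm{GL}(n)$.
\end{Lemma}

\proof
Let $G_0\subset S^{n-1}\times S^{n-1}$ be the support of the image of $\sigma$ under $x\mapsto(x,f(x))$. It is compact, invariant under $(x,\xi)\mapsto(-x,-\xi)$, and projects onto the first factor. It has two further properties.
\begin{itemize}
\item[(a)] Any $n$ pairs $(x_i,\xi_i)$ in it satisfy $\det(x_i)\det(\xi_i)\geq0$.
\item[(b)] For any proper subspaces $H,E$, it contains a pair with $x\notin H$ and $\xi\notin E$.
\end{itemize}
By (b), each pair can be completed to $n$ pairs for which both determinants are non-zero. By (a), this produces a linear functional that is non-negative on a given fiber and positive at a prescribed point of that fiber. Therefore:
\begin{itemize}
\item[(c)] The convex hull of a fiber, over either factor, does not contain $0$.
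\end{itemize}

Let $G$ be obtained by replacing the fiber of $G_0$ over each $x$ by its spherical convex hull. Then $G$ is compact and symmetric. It satisfies (a) and (b), hence also (c).

The set $G$ also projects onto the second factor. To see this, let $f_\epsilon(x)$ be the average of $f$ over the cap of radius $\epsilon$ around $x$. If $\epsilon\to0$ and $x_\epsilon\to x$, every limit point of $f_\epsilon(x_\epsilon)$ lies in the convex hull of the fiber of $G_0$ over $x$. So for small $\epsilon$, the map $f_\epsilon/|f_\epsilon|$ is a continuous odd self-map of the sphere. It is onto by Borsuk's theorem, and we pass to the limit.

We now show that all fibers of $G$ are points. Fix $\xi$, and let $U$ be the convex cone generated by $\{x:(x,\xi)\in G\}$. By (c), $U$ is closed and contains no line. Suppose that $\dim U\geq2$. Choose a unit vector $p\in U$ that is not interior to $U$ in $\R^n$, as follows.
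\begin{itemize}
\item If $\dim U<n$, take $p$ in the relative interior of $U$, and fix a $2$-plane $H$ with $p\in H\subset\spa U$.
\item If $\dim U=n$, take a boundary point $p$ at which $U$ has a unique supporting hyperplane $H$.
\end{itemize}

Let $\zeta\notin\R\xi$. Using (b) repeatedly, choose $(x_j,\xi_j)\in G$ for $3\le j\le n$ such that $\xi,\zeta,\xi_3,\ldots,\xi_n$ is a basis. In the first case, also arrange that the $x_j$ span a complement of $H$. In the second case, arrange that $x_3\notin H$ and that $p,x_3,\ldots,x_n$ are independent.

In both cases, the image of $p$ in the plane $\R^n/\spa(x_3,\ldots,x_n)$ is a non-zero interior point of the image of $U$. So for all $x$ near $p$, the function $\det(\,\cdot\,,x,x_3,\ldots,x_n)$ takes both signs on $U$. By (a), every pair $(x,\eta)\in G$ with $x$ near $p$ satisfies
\[
\eta\in\spa(\xi,\xi_3,\ldots,\xi_n).
\]
This hyperplane avoids $\zeta$, so finitely many such hyperplanes intersect in $\R\xi$. Hence a neighborhood of $p$ lies in $U\cup(-U)$. Since $p\notin-U$, the point $p$ is interior to $U$, a contradiction.

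The properties of $G$ just used are symmetric in the two factors. So $G$ is the graph of an odd homeomorphism, which agrees with $f$ almost everywhere. A dependent $n$-tuple is a limit of tuples of either orientation. By (a), the homeomorphism and its inverse therefore preserve dependence of $n$-tuples, and hence of triples. The fundamental theorem of projective geometry finishes the proof.
\endproof

\begin{Proposition}\label{prop_higher}
For $n\geq3$ we have $\Phi(C)\le\Phi^c(C)$, with equality only for ellipsoids.
\end{Proposition}

\proof
Let $\psi$ be an odd maximizer and put $\nu=\psi_*\sigma$. By \eqref{eq_bernig},
\[
\Phi(C)=\Omega(\psi)\le\frac{I(\nu)}{m_n}\le\Phi^c(C).
\]
Suppose that equality holds throughout. Then $\nu$ maximizes $I$. Varying $\nu$ toward a point mass shows that
\[
P(\xi):=\int|\det(\xi,\xi_2,\ldots,\xi_n)|\,d\nu^{n-1}\le I(\nu)\qquad(\xi\in C).
\]
Since $\int P\,d\nu=I(\nu)>0$, we get $P(\psi(x))=I(\nu)$ almost everywhere. By homogeneity of $P$, this gives $\psi(x)\in\partial C$ almost everywhere.

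Equality in the first inequality means that Lemma \ref{lem_projective} applies to $\psi/|\psi|$. Thus $\psi(x)=\rho(x)Tx$, where $\rho$ is bounded above and below by positive constants.

Consider the probability measures
\[
dw=m_n^{-1}|\det x|\,d\sigma^n\qquad\text{and}\qquad J\,dw,\quad J(x)=c\prod_i\rho(x_i),
\]
where $c$ is a normalizing constant. All marginals of the first equal $\sigma$ by rotation invariance. All marginals of the second equal $\sigma$ because $P\circ\psi$ is constant. Since $\log J$ is a sum of functions of one variable each,
\[
\int(J-1)\log J\,dw=0.
\]
So $J=1$ almost everywhere, and $\rho$ is constant. Therefore $\partial C$ contains the boundary of the ellipsoid $\rho TB^n$, and $C$ equals this ellipsoid.
\endproof

\begin{proof}[Proof of Theorem \ref{thm_new}]
Propositions \ref{prop_plane} and \ref{prop_higher}, together with $\Omega(\mathrm{id})=1$, give $\Phi(B^n)=1$. Hence $\Phi$ comes from a definition of volume $\mu$, and $\V(B)<\V^c(B)$ unless $B$ is an ellipsoid.

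Extendible convexity follows by lifting, as in \cite{bernig}. For a normed space $V$ with unit ball $B$, define
\[
\tilde\mu_k(\tau):=\sup\big\{|\Omega(\psi)(\tau)|:\psi:S^{k-1}\to B^\circ\text{ measurable}\big\},\qquad\tau\in\Lambda^kV.
\]
This is a seminorm. It is a norm, because linear maps $\psi$ produce non-zero multiples of all simple $k$-covectors.

For a $k$-dimensional subspace $W$, the restriction map $B^\circ\to(B\cap W)^\circ$ is onto and has a Borel right inverse. So every measurable map into $(B\cap W)^\circ$ lifts to $B^\circ$. It follows that $\tilde\mu_k=\mu_k$ on simple $k$-vectors.

The strict inequality $\V^{ht}(B)<\V(B)$ for non-ellipsoids now follows from Theorem \ref{thm_lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_rigid}]
Let $M$ be the surface, and let $\mu$ be as in Theorem \ref{thm_new}. A constant calibrating form and Stokes' theorem give
\[
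\int_M\mu_2^b\geq\int_M\mu_2\geq\int_D\mu_2=\int_D\mu_2^b.
\]
Equality forces $\mu_2=\mu_2^b$ on almost all tangent planes of $M$. By Proposition \ref{prop_plane}, these planes are Euclidean.
\end{proof}

\section{Affine inequalities}

Theorem \ref{thm_lower} contains several known inequalities. For Busemann's volume, part (1) is the Blaschke-Santal\'o inequality for symmetric bodies. For mass*, the theorem says that
\[
\max_{\xi_i\in C}|\det(\xi_1,\ldots,\xi_n)|\geq\frac{\vol C}{\omega_n},
\]
with equality only for ellipsoids. For the centroid volume, it gives Bernig's inequality and its equality case without the Busemann-Petty centroid inequality.

The theorem also restricts duality. The dual of a definition of volume \cite{at} has the invariant $\V^*(B)=\vol B\,\vol B^\circ/\V(B^\circ)$.

\begin{Corollary}
If a definition of volume and its dual are both convex in dimension $n$, then $\V^{ht}\le\V\le\V^b$ on $n$-dimensional unit balls.
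\end{Corollary}

\proof
Apply Theorem \ref{thm_lower} (1) to both definitions. The inequality $\V^*(B^\circ)\geq\V^{ht}(B^\circ)$ is equivalent to $\V(B)\le\omega_n$.
\endproof

The circumscribed Riemannian volume is given by $\Phi(C)=\vol E/\omega_n$, where $E$ is the largest ellipsoid in $C$. It is smaller than Holmes-Thompson volume on non-Euclidean spaces, so it is not convex in any dimension $n\geq2$.

This disagrees with Theorem 1.8 of the arXiv version of \cite{basso}, so we add a direct check. In $\ell_1^3$, this $2$-density takes the value $1$ on each $e_i\wedge e_j$ with $i\neq j$. The section of the unit ball orthogonal to $(1,1,1)$ is a regular hexagon of circumradius $1/\sqrt2$. Hence the value on $e_1\wedge e_2+e_2\wedge e_3+e_3\wedge e_1$ is $2\sqrt3>3$.

\end{document}
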